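\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hm}{\mathrm{H}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\st}{{*}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Local testability of hemicubic codes]{A Hodge-type decomposition
and the local testability of generalized hemicubic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  We show that the quantum code obtained as the quotient of the
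  hypercube by any binary linear code of fixed dimension is locally
  testable, with soundness inverse polylogarithmic in its length $N$.
  The proof uses a Hodge-type decomposition of cubical chains over
  $\F$, whose components are small on average over orderings of the
  coordinates. We also show that local testability fails for random
  linear codes of positive rate, where the soundness is
  $N^{-\Omega(1)}$, and that the original hemicubic code has soundness
  $\Theta(1/\log N)$ rather than constant. This answers two questions
  of Leverrier, Londe, and Z\'emor.
\end{abstract}

\section{Introduction}

A basic question about an error-correcting code is whether its checks
measure the distance to the code: if a word violates few checks, can
it be repaired by changing few symbols? Codes with this property are
called \emph{locally testable}, and the constant of proportionality is
their \emph{soundness}. The quantum version of this notion is due to
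Aharonov and Eldar \cite{AhEl2015}, and Hastings \cite{Hastings2017}
gave examples of length $N$ with checks of logarithmic weight and
soundness $\Omega(1/\log^2 N)$.

Leverrier, Londe, and Z\'emor \cite{LeLoZe2022} associated a quantum
code with every binary linear code $C$ of length $n$ and dimension
$k$, by placing qubits on the $p$-faces of the quotient of the
$n$-cube by $C$. When $C$ is the repetition code, this is the
\emph{hemicubic code}, which encodes one qubit, and they proved that
its soundness is $\Omega(1/\log N)$. They left two questions open. The
first, which they single out as the most pressing, is whether the
\emph{generalized} hemicubic codes, with $k \geq 2$, are locally
testable. Even for $k=2$, their bound was only $\Omega(1/p!)$, for one
of the two types of error. The second is whether the hemicubic code
has constant soundness, as the cube itself does. They conjectured that
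it does, and proposed this as a route to the case $k=2$.

In this paper, we answer both questions. For each fixed $k$, we prove
that every generalized hemicubic code has soundness at least
$(\log N)^{-O_k(1)}$ (Corollary~\ref{cor:fixed}). The exponent must
grow with $k$ (Theorem~\ref{thm:parity}), and the conclusion fails for
$k$ and $p$ proportional to $n$: if the dual distance of $C$ is linear
in $n$, as it is for a random code, then the soundness is at most
$N^{-\Omega(1)}$ (Theorem~\ref{thm:random}). The conjecture of
constant soundness is false, and the bound $\Omega(1/\log N)$ is sharp
(Theorem~\ref{thm:hemicube}).

Over the reals, the Hodge decomposition splits a chain into a
boundary, a coboundary, and a harmonic part, in a way that respects
every symmetry of the complex. Over $\F$ there is no orthogonal
projection with which to do this. We use instead a decomposition that
depends on an ordering of the coordinates, and recover the symmetry by
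averaging over orderings. The role of the harmonic part is played by a
projection onto a complex of polynomial size, which does not increase
weights on average. Both the upper and the lower bounds come from
studying this small complex.

Averaging a chain homotopy over a symmetry group is the method of
random cones, due to Gromov \cite{Gromov2010} and developed in
\cite{LuMeMo2016,KoMe2019}. Filling inequalities for the cube itself
appear in \cite{DoKa2012,Dotterrer2016,KoMe2019}. We also note that
quantum locally testable codes with far better parameters are now
known \cite{DiLiVi2024}, including asymptotically good ones
\cite{GaJe2026}. Our results do not improve on those parameters. They
concern the family of \cite{LeLoZe2022}, for which, as far as we know,
both questions had remained open.

\section{Preliminaries}

\subsection{Hemicubic codes and their soundness}

A \emph{face} of the $n$-cube is a word $\sigma \in \{0,1,\st\}^n$.
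Its \emph{direction} is the set of positions of its stars, and its
dimension is their number. Let $Q = Q^n$ be the chain complex over
$\F$ spanned by the faces, where $\partial \sigma$ is the sum of the
words obtained by replacing one star by $0$ or by $1$. Concatenation
of words identifies $Q^a \otimes Q^b$ with $Q^{a+b}$. A cochain is an
$\F$-valued function on faces. We write $f^*$ for the transpose of a
linear map $f$, and $\delta = \partial^*$.

Let $C \subset \F^n$ be a linear code of dimension $k$ and minimum
distance $d$, with $d = \infty$ for the zero code. It acts on faces by
translation, leaving the stars in place, and the action on $j$-faces
is free for $j \leq d-1$. The orbits form a basis of the quotient
complex $Q/C$, whose cochains are the $C$-invariant cochains of $Q$.
The \emph{weight} $\lvert \cdot \rvert$ of a chain or cochain of $Q/C$
is the number of orbits in its support.

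It is often convenient to measure a cochain $\beta$ by densities. Let
$\beta_J$ be the fraction of the faces of direction $J$ on which
$\beta = 1$, and set $\lVert \beta \rVert \coloneqq \sum_J \beta_J$.
If $\beta$ has degree $j \leq d-1$, then
\begin{equation}
  \label{eqn:weights}
  \lvert \beta \rvert = 2^{n-k-j} \lVert \beta \rVert .
\end{equation}

Suppose that $k \geq 1$ and $1 \leq p \leq d-2$. These assumptions are
in force whenever $p$ appears. The \emph{generalized hemicubic code}
of $(C,p)$ is the CSS code with a qubit on each $p$-dimensional orbit
and a check on each orbit of dimension $p \pm 1$. An error is a pair
consisting of a $p$-chain $y$ and a $p$-cochain $\alpha$, and its
syndrome is $(\partial y, \delta \alpha)$.

\begin{theorem}[Leverrier, Londe, and Z\'emor \cite{LeLoZe2022}]
  \label{thm:parameters}
  The code of $(C,p)$ has length $N = 2^{n-p-k}\binom{n}{p}$, encodes
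  $\binom{p+k-1}{p}$ qubits, and has minimum distance
  $\min\bigl\{\binom{d}{p}, 2^{n-p-k}\bigr\}$.
\end{theorem}

We use the formula for the distance only to describe examples. The
checks have weight at most $2n$, and their number $M$ satisfies
\begin{equation*}
  \frac{M}{N} = \frac{2p}{n-p+1} + \frac{n-p}{2(p+1)} .
\end{equation*}
This ratio lies between $1$ and $n$, and it is bounded when $p/n$ is
bounded away from $0$ and $1$.

\begin{definition}
  The \emph{filling constant} $\lambda$ of $(C,p)$ is the least number
  such that every $(p-1)$-boundary $z$ of $Q/C$ equals $\partial y$
  for some $y$ with $\lvert y \rvert \leq \lambda \lvert z \rvert$.
  The \emph{cofilling constant} $\mu$ is the least number such that
  every $(p+1)$-coboundary $\omega$ equals $\delta \alpha$ for some
  $\alpha$ with $\lvert \alpha \rvert \leq \mu \lvert \omega \rvert$.
\end{definition}

Following \cite{ElHa2017,LeLoZe2022}, the \emph{soundness} is the
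largest $s$ such that the fraction of violated checks is at least
$s/N$ times the distance to the code. This is an inequality between
operators, both of which are scalar on the space of states with a
given syndrome. On that space, the distance is the least number of
qubits touched by an error with that syndrome. For the syndrome
$(z,\omega)$, it is at most
$\lambda \lvert z \rvert + \mu \lvert \omega \rvert$, with equality
for some $(z,0)$ and for some $(0,\omega)$. Therefore,
\begin{equation}
  \label{eqn:soundness}
  s = \frac{N}{M \max\{\lambda, \mu\}} .
\end{equation}
As in \cite{Hastings2017,LeLoZe2022}, we call a family locally
testable if $1/s$ is at most polylogarithmic in $N$.

\subsection{Homology of the quotient complex}

We need a few standard facts from group cohomology, for which we refer
to Brown \cite{Brown1982}. Let $x_i \in C^*$ be the $i$th coordinate
functional on $C$, which we call the $i$th \emph{column}. The
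cohomology ring $\Hm^*(C;\F)$ is the polynomial ring $\Sym(C^*)$, and
restriction to a subgroup is restriction of polynomials. For
$J \subset [n]$, put $x^J \coloneqq \prod_{i \in J} x_i$, and let
$\chi_J$ be the indicator of the set of all faces of direction $J$.
Note that $\lVert \chi_J \rVert = 1$.

\begin{proposition}
  \label{prop:homology}
  Let $j \leq d-1$.
  \begin{enumerate}[label=(\alph*)]
  \item $\Hm^j(Q/C) \cong \Sym^j(C^*)$. If $\lvert J \rvert = j$, then
    $\chi_J$ is a cocycle, and its class is $x^J$.
  \item Let $Q' \subset Q$ be the subcube of words beginning with $0$,
    and let $C_0 = \{c \in C : c_1 = 0\}$. Then
    $\Hm_j(Q'/C_0) \to \Hm_j(Q/C)$ is injective.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The complex $Q$ is a resolution of $\F$ by $\F[C]$-modules, and
  these are free in degrees at most $d-1$. Replace the module in
  degree $d$ by a free module mapping onto it, and continue to a free
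  resolution. This changes neither the homology nor the cohomology of
  the quotient in degrees at most $d-1$, so these are the homology and
  cohomology of the group $C$.

  Write $Q$ as a tensor product of $n$ copies of $Q^1$, with $C$
  acting on the $i$th copy through $x_i$. On that copy, the indicator
  of the edge is the coboundary of the function $b \mapsto b$ on
  vertices, so it represents $x_i$. The constant function on vertices
  represents $1$. Since $\chi_J$ is a tensor product of such cocycles,
  it represents their cup product $x^J$, which proves (a).

  The map in (b) is the one induced by the inclusion of groups
  $C_0 \subset C$. It is injective because $C_0$ is a direct summand.
\end{proof}

\section{Decomposition of the cube complex}

\subsection{Decomposition of a single block}

We first decompose $Q^m$ compatibly with the antipodal map, which
exchanges the letters $0$ and $1$. Write $\bar a = a+1$ for
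$a \in \F$.

\begin{definition}
  Let $D^m$ be the complex with cells $e_j^a$, for $0 \leq j \leq m$
  and $a \in \F$, where the two top cells are identified,
  $e_m^0 = e_m^1 \eqqcolon e_m$. The boundary is
  $\partial e_j^a = e_{j-1}^0 + e_{j-1}^1$, with $e_{-1}^a = 0$, and
  the antipodal map sends $e_j^a$ to $e_j^{\bar a}$.
\end{definition}

Thus, $D^m$ is a ball whose boundary is divided into hemispheres, and
$D^1 = Q^1$. In the next statement, $\lvert \cdot \rvert$ counts faces
of $Q^m$.

\begin{proposition}
  \label{prop:block}
  There are chain maps $\pi \colon Q^m \to D^m$ and
  $\iota \colon D^m \to Q^m$, and a map $h \colon Q^m \to Q^m$ of
  degree one, which commute with the antipodal map and have the
  following properties.
  \begin{enumerate}[label=(\alph*)]
  \item $\pi\iota = 1$ and $1 = \partial h + h \partial + \iota\pi$.
  \item $\iota e_j^a$ contains exactly one face of each direction of
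    size $j$.
  \item For a $j$-face $\sigma$, the chain $\pi\sigma$ is a single
    cell if $\sigma$ has direction $\{1, \dots, j\}$, and is zero
    otherwise.
  \item For a uniformly random $j$-face $\sigma$,
    \begin{equation*}
      \E \lvert \iota\pi\sigma \rvert
      = \E \lvert (\iota\pi)^*\sigma \rvert = 1, \qquad
      \E \lvert h\sigma \rvert \leq \frac{m-j}{2}, \qquad
      \E \lvert h^*\sigma \rvert \leq j .
    \end{equation*}
  \end{enumerate}
\end{proposition}

\begin{proof}
  For $m=1$, take $\pi = \iota = 1$ and $h = 0$. To pass from $m$ to
  $m+1$, we first compare $D^m \otimes Q^1$ with $D^{m+1}$, whose
  cells we denote by $f_j^a$. For $j < m$ and $a,b \in \F$, define
  \begin{align*}
    \pi'(e_j^a \otimes b) &= f_j^a, &
    \pi'(e_j^a \otimes \st) &= 0, \\
    \pi'(e_m \otimes b) &= f_m^b, &
    \pi'(e_m \otimes \st) &= f_{m+1} .
  \end{align*}
  In the other direction, define
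  \begin{equation*}
    \iota' f_j^a = e_j^a \otimes a + e_{j-1}^{\bar a} \otimes \st
    \quad (j \leq m), \qquad \iota' f_{m+1} = e_m \otimes \st .
  \end{equation*}
  Finally, let $h'(e_j^a \otimes \bar a) = e_j^a \otimes \st$ for
  $j < m$, and let $h'$ vanish on all other cells. These maps commute
  with the antipodal map. Substitution shows that $\pi'$ and $\iota'$
  are chain maps with $\pi'\iota' = 1$. Moreover,
  $1 + \iota'\pi' = \partial h' + h'\partial$, since both sides take
  the following values, where $j < m$:
  \begin{align*}
    e_j^a \otimes a &\mapsto e_{j-1}^{\bar a} \otimes \st, &
    e_m \otimes b &\mapsto e_{m-1}^{\bar b} \otimes \st, \\
    e_j^a \otimes \bar a &\mapsto e_j^a \otimes 0 + e_j^a \otimes 1
      + e_{j-1}^{\bar a} \otimes \st, &
    e_m \otimes \st &\mapsto 0, \\
    e_j^a \otimes \st &\mapsto e_j^a \otimes \st .
  \end{align*}
  Now set
  \begin{gather*}
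    \pi_{m+1} = \pi'(\pi_m \otimes 1), \qquad
    \iota_{m+1} = (\iota_m \otimes 1)\iota', \\
    h_{m+1} = h_m \otimes 1 + (\iota_m \otimes 1) h' (\pi_m \otimes 1).
  \end{gather*}
  Properties (b) and (c), and the identity $\pi\iota = 1$, follow by
  induction. So does the rest of (a), because
  \begin{equation*}
    \partial h_{m+1} + h_{m+1}\partial
    = (1 + \iota_m\pi_m) \otimes 1
      + (\iota_m \otimes 1)(1 + \iota'\pi')(\pi_m \otimes 1)
    = 1 + \iota_{m+1}\pi_{m+1} .
  \end{equation*}

  For (d), we count nonzero matrix entries. By (b) and (c), the matrix
  of $\iota\pi$ in degree $j$ has $2^{m-j}\binom{m}{j}$ of them. This
  is the number of $j$-faces, so the average row and the average
  column both have weight $1$. Let $T_m(j)$ be the number of nonzero
  entries of $h_m$ on $j$-faces. The second term of $h_{m+1}$ is
  nonzero on at most $2^{m-j}$ of the $j$-faces, and has weight
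  $\binom{m}{j}$ on each of them. Hence,
  \begin{equation*}
    T_{m+1}(j) \leq 2T_m(j) + T_m(j-1) + 2^{m-j}\tbinom{m}{j},
  \end{equation*}
  and induction with Pascal's rule gives
  \begin{equation*}
    T_m(j) \leq \tfrac{m-j}{2} \, 2^{m-j}\tbinom{m}{j}
    = (j+1) \, 2^{m-j-1}\tbinom{m}{j+1} .
  \end{equation*}
  Dividing by the number of $j$-faces gives the bound for $h$, and
  dividing by the number of $(j+1)$-faces gives the bound for $h^*$.
\end{proof}

\begin{example}
  For $m=3$, the construction gives
  \begin{equation*}
    \iota e_0^0 = 000, \qquad
    \iota e_1^0 = \st00 + 1\st0 + 11\st, \qquad
    \iota e_2^0 = \st\st0 + \st1\st + 0\st\st .
  \end{equation*}
  The chain $\iota e_1^0$ is a path from $000$ to $111$, and
  $\iota e_2^0$ is the half of the surface of the cube bounded by this
  path and its antipode. In the hemicube, both become nontrivial
  cycles with one face in each direction. These are minimum-weight
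  cycles of the kind studied in \cite{Audoux2014,LeLoZe2022}.
\end{example}

\subsection{Decomposition of an arbitrary quotient}

Partition $[n]$ into $r$ blocks of equal columns, so that every
codeword of $C$ is constant on each block. We may always take
$r \leq 2^k$. Let $n_1, \dots, n_r$ be the sizes of the blocks, and
fix an ordering of the coordinates in each. Then
$Q = \bigotimes_v Q^{n_v}$, and we set
$D \coloneqq \bigotimes_v D^{n_v}$. The antipodal maps of the blocks
generate a group $\F^r$, which contains $C$ and acts on both
complexes.

The \emph{type} of a direction $J$ is the vector
$\bj = (j_1, \dots, j_r)$ of the sizes of its intersections with the
blocks. There are
\begin{equation*}
  w(\bj) \coloneqq \prod_{v=1}^r \binom{n_v}{j_v}
\end{equation*}
directions of type $\bj$. One of them, the \emph{initial} direction,
consists of the first $j_v$ coordinates of each block. Similarly, the
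type of a cell of $D$ lists the dimensions of its factors. The cells
of a given type form one orbit of $\F^r$, so there are at most $2^r$
of them. There are at most $(p+1)^{r-1} \leq n^{r-1}$ types in degree
$p$.

Let $G$ be the group generated by all translations of the cube and all
permutations of coordinates within blocks. It commutes with $C$, and
therefore acts on $Q/C$, preserving weights.

\begin{theorem}
  \label{thm:decomp}
  There are chain maps $\pi \colon Q \to D$ and $\iota \colon D \to Q$,
  and a map $h \colon Q \to Q$ of degree one, which commute with $C$
  and have the following properties, where $\Pi \coloneqq \iota\pi$.
  \begin{enumerate}[label=(\alph*)]
  \item $\Pi^2 = \Pi$ and $1 = \partial h + h\partial + \Pi$.
  \item If $e$ is a cell of type $\bj$, then $\iota e$ contains
    exactly one face of each direction of type $\bj$, and no others.
    Distinct cells have disjoint images.
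  \item The map $\pi$ vanishes on faces whose direction is not
    initial. It distributes the faces of the initial direction of type
    $\bj$ evenly among the cells of type $\bj$.
  \item Let $z$ be a chain and $\beta$ a cochain of $Q/C$, of degree
    $j \leq d-1$. For uniformly random $g \in G$,
    \begin{align*}
      \E \lvert \Pi g z \rvert &\leq \lvert z \rvert, &
      \E \lvert h g z \rvert &\leq \tfrac{n-j}{2} \lvert z \rvert, \\
      \E \lvert \Pi^* g \beta \rvert &\leq \lvert \beta \rvert, &
      \E \lvert h^* g \beta \rvert &\leq j \lvert \beta \rvert .
    \end{align*}
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $\pi_v$, $\iota_v$, $h_v$ be the maps of
  Proposition~\ref{prop:block} for block $v$, and let
  $\Pi_v = \iota_v\pi_v$. Define $\pi = \bigotimes_v \pi_v$,
  $\iota = \bigotimes_v \iota_v$, and
  \begin{equation*}
    h = \sum_{v=1}^r \Pi_1 \otimes \dots \otimes \Pi_{v-1} \otimes h_v
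    \otimes 1 \otimes \dots \otimes 1 .
  \end{equation*}
  These maps commute with $\F^r$. In $\partial h + h\partial$, the
  factor $h_v$ is replaced by $1 + \Pi_v$, and the sum telescopes to
  $1 + \Pi$. Since also $\pi\iota = 1$, this proves (a).

  The first assertion of (b) is inherited from the blocks. Two
  distinct cells of the same type differ in a block with $j_v < n_v$.
  There, $\iota_v e_{j_v}^0$ and $\iota_v e_{j_v}^1$ are disjoint,
  since they are antipodal and have one face in each direction.
  Property (c) is also inherited from the blocks, the distribution
  being even because $\pi$ commutes with $\F^r$.

  Finally, if $\sigma$ is a face of $Q$, then the factors of $g\sigma$
  are independent, uniformly random faces of the same dimensions as
  the factors of $\sigma$. The weight of a tensor product is the
  product of the weights. Proposition~\ref{prop:block}(d) therefore
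  gives the four bounds for a single face of $Q$, and the triangle
  inequality gives them for every chain and cochain of $Q$. They pass
  to chains of $Q/C$ by choosing a representative of each orbit, since
  projection to $Q/C$ does not increase weight. They pass to invariant
  cochains on dividing by $2^k$, since the action is free in these
  degrees.
\end{proof}

\begin{corollary}
  \label{cor:cosystole}
  Every nonzero cochain in the range of $\Pi^*$ satisfies
  $\lVert \beta \rVert \geq 2^{-r}$. The same bound holds for every
  cocycle of $Q/C$, of degree at most $d-1$, that is not a coboundary.
\end{corollary}

\begin{proof}
  The first assertion follows from (c), since $\Pi^* = \pi^*\iota^*$
  and a type has at most $2^r$ cells. If $\beta$ is a cocycle but not
  a coboundary, then the same is true of $g\beta$. By (a), the cocycle
  $\Pi^* g\beta$ is cohomologous to $g\beta$, and hence is nonzero.
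  Thus, (d) and \eqref{eqn:weights} give
  $\lVert \beta \rVert \geq \E \lVert \Pi^* g\beta \rVert \geq 2^{-r}$.
\end{proof}

\subsection{Direct sums of repetition codes}

If $z$ is a boundary and $\omega$ is a coboundary, then
Theorem~\ref{thm:decomp}(a) gives, for every $g \in G$,
\begin{equation}
  \label{eqn:split}
  gz = \partial (hgz) + \Pi gz, \qquad
  g\omega = \delta (h^* g\omega) + \Pi^* g\omega .
\end{equation}
The first terms come with small fillings, so everything depends on the
second terms. In the simplest case, they vanish.

\begin{proposition}
  \label{prop:repetition}
  If $C$ is a direct sum of any number of repetition codes, then
  $\lambda \leq (n-p+1)/2$ and $\mu \leq p+1$.
\end{proposition}

\begin{proof}
  Take the supports of the summands as blocks, so that $C = \F^r$.
  Then $D/C$ has one cell of each type, and its differential is zero.
  Hence, $\Pi\partial = \partial\Pi = 0$ on $Q/C$, and the second
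  terms in \eqref{eqn:split} vanish. The chain $g^{-1}hgz$ fills $z$,
  the cochain $g^{-1}h^*g\omega$ cofills $\omega$, and
  Theorem~\ref{thm:decomp}(d) bounds their expected weights.
\end{proof}

For a single repetition code, this is essentially the filling lemma of
\cite{LeLoZe2022}. The point is that the bounds do not deteriorate as
the number of summands grows.

\begin{example}
  \label{ex:sqrt}
  Take $m$ repetition codes of length $m$, and let
  $p = \lfloor m/2 \rfloor$. Then $n = m^2 = \Theta(\log N)$ and
  $M/N = \Theta(m)$. By Theorem~\ref{thm:parameters}, the number of
  encoded qubits and the distance are both
  $2^{\Theta(\sqrt{\log N})}$. By \eqref{eqn:soundness}, the soundness
  is $\Omega(\log^{-3/2} N)$.
\end{example}

\subsection{Fillings with prescribed directions}

For a general code, the second terms in \eqref{eqn:split} must be
filled inside $D/C$. This complex has few cells, but their weights
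$w(\bj)$ differ by exponential factors, so an arbitrary filling will
not do. The next lemma shows that a light boundary can be filled
without passing through much heavier cells.

Given numbers $\theta_1, \dots, \theta_n > 0$, put
$\theta(J) \coloneqq \prod_{i \in J} \theta_i$. For a chain $z$, let
$\theta(z)$ be the maximum of $\theta(J)$ over the directions $J$
occurring in $z$, with $\theta(0) = 0$.

\begin{lemma}
  \label{lem:ordered}
  Let $C$ be any linear code, possibly zero, and suppose that
  $\theta_i \leq \Theta$ for all $i$. If $z$ is a boundary of $Q/C$ of
  degree $j \leq d-2$, then $z = \partial y$ for some $y$ with
  $\theta(y) \leq \Theta \, \theta(z)$.
\end{lemma}

\begin{proof}
  We use induction on $n$. There is nothing to prove when $z = 0$,
  which covers $n=0$. If $j = 0$ and $z \neq 0$, then $\theta(z) = 1$,
  and any filling works. Assume that $j \geq 1$, and relabel the
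  coordinates so that $\theta_1$ is the largest weight. Let $Q'$ be
  the cube on the other coordinates. Let $C'$ be the code obtained by
  deleting the first coordinate, and let $C_0 \subset C'$ be the
  subcode coming from words with $c_1 = 0$. These have distance at
  least $d-1$ and $d$, respectively. For a chain $u$ on $Q'$, write
  $0u$, $1u$, or $\st u$ for the result of prefixing a letter.

  We claim that there are chains $v'$ of $Q'/C'$ and $u'$ of $Q'/C_0$
  such that
  \begin{equation}
    \label{eqn:push}
    z + \partial(\st v') = 0u', \qquad
    \theta(v') \leq \theta(z), \qquad \theta(u') \leq \theta(z) .
  \end{equation}
  Suppose first that $x_1 = 0$, so that $C_0 = C'$. Write
  $z = 0u_0 + 1u_1 + \st v$. The equation $\partial z = 0$ implies
  $v = \partial u_1$, so we may take $v' = u_1$ and $u' = u_0 + u_1$.

  Suppose instead that $x_1 \neq 0$. Then every orbit has a
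  representative beginning with $0$ or $\st$, and each chain of $Q/C$
  is uniquely of the form $0u + \st v$, with $u$ in $Q'/C_0$ and $v$
  in $Q'/C'$. The boundary operator is
  \begin{equation*}
    \partial(0u + \st v) = 0(\partial u + \tau v) + \st \partial v ,
  \end{equation*}
  where $\tau$ sends a face $\sigma$ to $\sigma + (\sigma + c')$, for
  a fixed $c' \in C' \setminus C_0$. In particular, $\tau$ preserves
  directions. Since $z = 0u + \st v$ is a boundary, $v$ is a boundary
  in $Q'/C'$. It has degree $j-1 \leq (d-1)-2$, and
  $\theta(v) \leq \theta(z)/\theta_1$. The induction hypothesis, with
  $\Theta = \theta_1$, gives $v = \partial v'$ with
  $\theta(v') \leq \theta(z)$. Taking $u' = u + \tau v'$ proves the
  claim.

  By \eqref{eqn:push}, the chain $0u'$ is a boundary in $Q/C$. Thus,
  $u'$ is a cycle of $Q'/C_0$, and by
  Proposition~\ref{prop:homology}(b) it is a boundary there. The
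  induction hypothesis gives $u' = \partial u''$ with
  $\theta(u'') \leq \theta_1 \theta(z)$. Then $y = 0u'' + \st v'$
  fills $z$, and $\theta(y) \leq \theta_1 \theta(z)$.
\end{proof}

\subsection{Local testability for codes of fixed dimension}

We can now treat an arbitrary code.

\begin{theorem}
  \label{thm:main}
  If $C$ has at most $r$ distinct columns, then
  \begin{equation*}
    \max\{\lambda, \mu\} \leq n + (2n)^r .
  \end{equation*}
  Consequently, the code of $(C,p)$ has soundness at least
  $(2n)^{-r-1}$.
\end{theorem}

\begin{proof}
  We may assume that there are exactly $r$ blocks. Let
  $\omega = \delta\alpha$ have degree $p+1$, and fix $g \in G$. Then
  $\Pi^* g\omega = \delta(\Pi^* g\alpha)$. The cochain
  $\Pi^* g\alpha$ is supported on initial directions, so
  $\lVert \Pi^* g\alpha \rVert \leq n^{r-1}$. If
  $\Pi^* g\omega \neq 0$, then Corollary~\ref{cor:cosystole} and
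  \eqref{eqn:weights} give
  \begin{equation*}
    \lvert \Pi^* g\alpha \rvert
    \leq 2^{r+1} n^{r-1} \lvert \Pi^* g\omega \rvert
    \leq (2n)^r \lvert \Pi^* g\omega \rvert .
  \end{equation*}
  If $\Pi^* g\omega = 0$, it is cofilled by zero. In either case,
  \eqref{eqn:split} shows that $g\omega$, and hence $\omega$, has a
  cofilling of weight at most
  $\lvert h^* g\omega \rvert + (2n)^r \lvert \Pi^* g\omega \rvert$.
  Averaging over $g$ gives $\mu \leq p + 1 + (2n)^r$.

  Next, give the $t$th coordinate of block $v$ the weight
  \begin{equation*}
    \theta_{v,t} \coloneqq \frac{n_v - t + 1}{t} \leq n .
  \end{equation*}
  These weights decrease with $t$, and the product of the first $j_v$
  of them is $\binom{n_v}{j_v}$. Therefore, every direction $J$ of
  type $\bj$ satisfies $\theta(J) \leq w(\bj)$, with equality for the
  initial direction.

  Let $z$ be a boundary of degree $p-1$, fix $g \in G$, and consider
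  the boundary $z' = \Pi gz = \iota(\pi gz)$. By
  Theorem~\ref{thm:decomp}(b), and because $\iota$ commutes with $C$,
  distinct cells of $D/C$ have disjoint images in $Q/C$. A cell of
  type $\bj$ in $\pi gz$ thus contributes exactly $w(\bj)$ to
  $\lvert z' \rvert$, which implies $\theta(z') \leq \lvert z' \rvert$.
  By Lemma~\ref{lem:ordered}, we have $z' = \partial y$ with
  $\theta(y) \leq n \lvert z' \rvert$.

  Since $\Pi$ is an idempotent chain map, $\Pi y$ also fills $z'$.
  Each cell of $\pi y$ comes from a face of $y$ with initial
  direction, so its type satisfies $w(\bj) \leq \theta(y)$. There are
  at most $2^r n^{r-1}$ cells in degree $p$, and hence
  \begin{equation*}
    \lvert \Pi y \rvert \leq 2^r n^{r-1} \theta(y)
    \leq (2n)^r \lvert z' \rvert .
  \end{equation*}
  By \eqref{eqn:split}, the chain $z$ has a filling of weight at most
  $\lvert hgz \rvert + (2n)^r \lvert \Pi gz \rvert$. Averaging over
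  $g$ gives $\lambda \leq n/2 + (2n)^r$. The bound on the soundness
  follows from \eqref{eqn:soundness} and $M/N \leq n$.
\end{proof}

\begin{corollary}
  \label{cor:fixed}
  For every $k \geq 2$, there is a constant $c_k > 0$ such that every
  generalized hemicubic code built from a linear code of dimension $k$
  has soundness at least $c_k (\log N)^{-2^k-1}$.
\end{corollary}

\begin{proof}
  There are at most $2^k$ distinct columns. The three nonzero words of
  a two-dimensional subcode have total weight at most $2n$, so
  $p < d \leq 2n/3$. Hence, $N \geq 2^{n/3-k}$ and $n = O_k(\log N)$.
\end{proof}

\begin{remark}
  If $d = \Omega(n)$ and $p = \lfloor d/2 \rfloor$, then these codes
  encode $\Theta(\log^{k-1} N)$ qubits and have distance
  $N^{\Omega(1)}$. In particular, the codes with $k=2$ singled out in
  \cite{LeLoZe2022}, whose length is exponential in their dimension,
  are locally testable.
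\end{remark}

\section{Limits on the soundness}

By Proposition~\ref{prop:homology}(a), each polynomial identity
$\sum_{J \in \mathcal{I}} x^J = 0$ of degree $p+1$ gives a coboundary
$\omega = \sum_{J \in \mathcal{I}} \chi_J$, with
$\lVert \omega \rVert = \lvert \mathcal{I} \rvert$. By
\eqref{eqn:weights},
\begin{equation}
  \label{eqn:lower}
  \mu \geq \frac{2}{\lvert \mathcal{I} \rvert}
  \min \bigl\{ \lVert \alpha \rVert : \delta\alpha = \omega \bigr\} ,
\end{equation}
where $\alpha$ ranges over $C$-invariant cochains. We apply this to
three identities. Throughout this section, $q \coloneqq p+1$.

\subsection{The hemicubic code}

For the repetition code, all columns are equal, so any two directions
of the same size give an identity.

\begin{theorem}
  \label{thm:hemicube}
  If $C$ is the repetition code of length $n$, then
  \begin{equation*}
    \tfrac{1}{2} \min\{p+1, \, n-p-1\} \leq \mu \leq p+1 .
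  \end{equation*}
  Consequently, if $p/n$ is bounded away from $0$ and $1$, the
  hemicubic code has soundness $\Theta(1/\log N)$.
\end{theorem}

\begin{proof}
  The upper bound is contained in Proposition~\ref{prop:repetition}.
  Let $J$ consist of the first $q$ coordinates and $J'$ of the last
  $q$, and suppose that $\delta\alpha = \omega = \chi_J + \chi_{J'}$.
  For each direction $I$, let $\sigma_I$ be the face of direction $I$
  whose letter at $i \notin I$ is the parity of
  $\lvert \{ l \in I : l > i \} \rvert$. For
  $\lvert J \cap J' \rvert < t \leq q$, define
  \begin{equation*}
    W_t \coloneqq
    \sum_{\lvert I \rvert = q, \ \lvert I \cap J \rvert \geq t} \sigma_I .
  \end{equation*}
  This chain has one face of direction $J$ and none of direction $J'$.
  Thus, $\alpha(\partial W) = \omega(W) = 1$ for every translate $W$
  of $W_t$.

  Fix a direction $A$ of size $p$. For $l \notin A$, the two facets of
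  $\sigma_{A \cup \{l\}}$ of direction $A$ are the translates of
  $\sigma_A$ by the indicator vectors of $\{1, \dots, l-1\}$ and
  $\{1, \dots, l\}$. As $l$ increases through the complement of $A$,
  the faces $\sigma_{A \cup \{l\}}$ therefore form a path from
  $\sigma_A$ to its antipode, which is a closed path in $Q/C$. If
  $\lvert A \cap J \rvert \geq t$, then $W_t$ contains the whole path.
  If $\lvert A \cap J \rvert \leq t-2$, it contains none of it. If
  $\lvert A \cap J \rvert = t-1$, it contains the part with $l \in J$,
  which is an initial segment.

  It follows that, in $Q/C$, the chain $\partial W_t$ has at most two
  faces of each direction $A$ with $\lvert A \cap J \rvert = t-1$, and
  no other faces. Averaging over translates gives
  \begin{equation*}
    1 \leq 2 \sum_{\lvert A \cap J \rvert = t-1} \alpha_A .
  \end{equation*}
  There are $\min\{q, n-q\}$ values of $t$, and they involve disjoint
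  sets of directions. Hence,
  $\lVert \alpha \rVert \geq \frac{1}{2}\min\{q, n-q\}$, and
  \eqref{eqn:lower} gives the lower bound. The last assertion follows
  from \eqref{eqn:soundness}, since $\lambda \leq n$ and
  $\log N = \Theta(n)$.
\end{proof}

\subsection{Repeated parity-check codes}

The exponent in Corollary~\ref{cor:fixed} cannot be chosen
independently of $k$. We show this using the Frobenius identity in
characteristic two. For three variables, it produces the Sierpi\'nski
pattern familiar from Ledrappier's example \cite{Ledrappier1978}.

\begin{theorem}
  \label{thm:parity}
  Let $q = 2^j \geq 2$, and let $C$ be obtained from the even-weight
  code of length $r = k+1$ by repeating every coordinate $m > q$
  times. Then
  \begin{equation*}
    \mu \geq r^{j-1} = \frac{(p+1)^{\log_2 (k+1)}}{k+1} .
  \end{equation*}
  In particular, for fixed $k$ and $m = 2q$, the soundness is
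  $O\bigl((\log N)^{-\log_2(k+1)}\bigr)$.
\end{theorem}

\begin{proof}
  Take the $r$ sets of repeated coordinates as blocks. In degrees at
  most $q$, each type has $2^r$ cells. These form two $C$-orbits,
  according to the parity of the sum of their superscripts. Encoding
  the type $\bj$ by the monomial $\prod_v y_v^{j_v}$, we may regard a
  cochain of $D/C$ as a pair $(f_0, f_1)$ of homogeneous polynomials
  in $\F[y_1, \dots, y_r]$. The coboundary is
  \begin{equation*}
    \delta(f_0, f_1) = \bigl( \ell (f_0 + f_1), \, \ell (f_0 + f_1) \bigr),
    \qquad \ell \coloneqq y_1 + \dots + y_r .
  \end{equation*}
  Let $J_v$ consist of the first $q$ coordinates of block $v$. Since
  $\ell^q = \sum_v y_v^q$, the cochain
  $\omega = \sum_v \chi_{J_v}$ equals $\pi^*(\ell^q, \ell^q)$, which
  is the coboundary of $\pi^*(\ell^{q-1}, 0)$.

  Suppose that $\delta\alpha = \omega$, and let $g \in G$. By
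  Theorem~\ref{thm:decomp}(b), we have
  $\iota^* g\omega = (\ell^q, \ell^q)$. Hence, the pair
  $(f_0, f_1) = \iota^* g\alpha$ satisfies
  \begin{equation*}
    f_0 + f_1 = \ell^{q-1}
    = \prod_{i=0}^{j-1} \bigl( y_1^{2^i} + \dots + y_r^{2^i} \bigr) .
  \end{equation*}
  By uniqueness of binary expansions, this polynomial has $r^j$
  monomials. For each of the corresponding types, $\iota^* g\alpha$
  equals $1$ on exactly half of the cells. Theorem~\ref{thm:decomp}(c)
  and (d) now give
  $\lVert \alpha \rVert \geq \E \lVert \Pi^* g\alpha \rVert \geq r^j/2$,
  and the result follows from \eqref{eqn:lower}.
\end{proof}

\subsection{Codes of large dual distance}

Finally, we consider $k$ and $p$ proportional to $n$, where the number
of encoded qubits is polynomial in $N$. Here, we find an identity by
counting dimensions, and show that each of its terms forces the
cofilling to spread over an exponentially large set. To isolate a
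term, we set some columns equal to zero, a device also used in
identity testing for depth-three circuits \cite{DvSh2007,KaSa2007}.
Recall that any set of fewer than $d^\perp$ columns is linearly
independent, where $d^\perp$ is the minimum distance of the dual code.

\begin{theorem}
  \label{thm:random}
  For every $\varepsilon \in (0,1)$, there is a $c > 0$ such that the
  following holds for all sufficiently large $n$. If
  $d^\perp \geq \varepsilon n$ and $\varepsilon n \leq p \leq d-2$,
  then $\mu \geq e^{cn}$. Consequently, the code of $(C,p)$ has
  soundness at most $N^{-c/\ln 3}$.
\end{theorem}

\begin{proof}
  Put $t = \lfloor \varepsilon n/3 \rfloor$ and
  $a = \lceil 4/\varepsilon \rceil$. For large $n$, we have
  $t \geq \varepsilon n/4$, and hence $at \geq n$. Any $2t$ columns
  are independent, so in particular $k \geq 2$.

  We first construct the coboundary. The Griesmer bound
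  $n \geq \sum_{i<k} \lceil d/2^i \rceil$ (see \cite{MaSl1977}) gives
  $n \geq 3d/2 + k - 2$. Since $\varepsilon n \leq q \leq d-1$, it
  follows that $k+q-1 \leq n - d/2 \leq (1 - \varepsilon/2)n$. Thus,
  \begin{equation*}
    \dim \Sym^q(C^*) = \binom{k+q-1}{q}
    \leq \Bigl(1 - \frac{\varepsilon}{2}\Bigr)^{q} \binom{n}{q}
    \leq e^{-\varepsilon^2 n/2} \binom{n}{q} .
  \end{equation*}
  Choose $\eta > 0$, depending only on $\varepsilon$, so small that
  $[n]$ has fewer than $e^{\varepsilon^2 n/2}$ subsets of size at most
  $2\eta n$. Let $\rho = \lfloor \eta n \rfloor \geq 1$. A maximal
  family of $q$-sets whose pairwise symmetric differences have size
  greater than $2\rho$ then has more than $\dim \Sym^q(C^*)$ members.
  Some nonempty subfamily $\mathcal{I}$ therefore satisfies
  $\sum_{I \in \mathcal{I}} x^I = 0$. Let
  $\omega = \sum_{I \in \mathcal{I}} \chi_I$, and let $\alpha$ be any
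  invariant cochain with $\delta\alpha = \omega$.

  Fix $I \in \mathcal{I}$. Let $\alpha^I$ agree with $\alpha$ on the
  directions $A$ with $\lvert A \mathbin{\triangle} I \rvert \leq \rho$
  and vanish elsewhere, and set
  \begin{equation*}
    \beta \coloneqq \chi_I + \delta\alpha^I .
  \end{equation*}
  On a direction $J$ with
  $\lvert J \mathbin{\triangle} I \rvert < \rho$, we have
  $\delta\alpha^I = \omega = \chi_I$. Hence, $\beta$ is supported on
  directions with $\lvert J \setminus I \rvert \geq \rho/2$, where it
  agrees with $\delta\alpha^I$. Each direction of size $p$ is
  contained in at most $n$ directions of size $q$, and a face has two
  facets of each direction, so
  \begin{equation}
    \label{eqn:shell}
    \lVert \beta \rVert \leq 2n \lVert \alpha^I \rVert .
  \end{equation}

  Next, form a set $T$ by drawing $t$ independent, uniformly random
  elements of $[n] \setminus I$. Fix the letters on $T$ to be
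  uniformly random bits, and let $\beta'$ be the restriction of
  $\beta$ to the resulting subcube $Q'$. A direction in the support of
  $\beta$ avoids $T$ with probability at most
  $(1 - \rho/(2n))^t$. When it does, its expected density in $Q'$
  equals its density in $Q$. Therefore,
  \begin{equation}
    \label{eqn:restrict}
    \E \lVert \beta' \rVert \leq e^{-\rho t/(2n)} \lVert \beta \rVert .
  \end{equation}

  On the other hand, $\beta'$ is never small. Split $I$ into at most
  $a$ parts, each of size at most $t$. Since any $2t$ columns are
  independent, there is, for each part, a codeword equal to $1$ on
  that part and to $0$ on $T$. These codewords span a subcode $C'$
  that acts on $Q'$, has distance at least $d$, and has at most $2^a$
  distinct columns. In $Q'/C'$, the cocycle $\beta'$ is cohomologous
  to $\chi_I$. Its class is thus the product of the restrictions of
  the $x_i$ to $C'$, for $i \in I$. Each factor is nonzero, so the
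  product is nonzero. Corollary~\ref{cor:cosystole} gives
  $\lVert \beta' \rVert \geq 2^{-2^a}$.

  Combining this with \eqref{eqn:shell} and \eqref{eqn:restrict}, we
  obtain
  \begin{equation*}
    \lVert \alpha^I \rVert \geq \frac{2^{-2^a}}{2n} \, e^{\rho t/(2n)} .
  \end{equation*}
  The cochains $\alpha^I$, for $I \in \mathcal{I}$, have disjoint
  supports. By \eqref{eqn:lower}, it follows that
  $\mu \geq 2^{-2^a} e^{\rho t/(2n)}/n$, which exceeds $e^{cn}$ for
  $c = \eta\varepsilon/10$ and large $n$. Finally, $s \leq 1/\mu$ and
  $N \leq 3^n$.
\end{proof}

\begin{example}
  Let $C$ be a uniformly random linear code of fixed rate in $(0,1)$.
  With probability tending to one, both $C$ and its dual have distance
  $\Omega(n)$, by the Gilbert--Varshamov argument. For every fixed
  $\varepsilon > 0$, all of the codes with
  $\varepsilon n \leq p \leq d-2$ then have soundness
  $N^{-\Omega(1)}$, and so are not locally testable.
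\end{example}

\begin{remark}
  The hypothesis on $d^\perp$ is used to find the subcode $C'$. We
  have not excluded the possibility that some specially structured
  code, of small dual distance, gives a locally testable generalized
  hemicubic code with $N^{\Omega(1)}$ encoded qubits.
  Example~\ref{ex:sqrt} reaches $2^{\Theta(\sqrt{\log N})}$.
\end{remark}

\section{Conclusion}

We have decomposed the chains of any quotient of the cube by a linear
code into two parts controlled by a homotopy and a third part lying in
a small complex. On average over orderings of the coordinates, all
three have polynomially bounded weight. Together with a filling lemma
for the small complex, this proves that generalized hemicubic codes
are locally testable for every classical code of fixed dimension $k$,
and for direct sums of arbitrarily many repetition codes.

We have also shown that polynomial identities among the columns of the
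classical code limit the soundness. They rule out constant soundness
for the hemicubic code, and they rule out local testability for random
classical codes of positive rate when $p$ is proportional to $n$.

For fixed $k$, the worst-case soundness is a negative power of
$\log N$, with exponent between $\log_2(k+1)$ and $2^k+1$. It remains
open to determine this exponent, and to find the largest dimension of
a locally testable code in the family.

\end{document}
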